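\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Real inflection points on rectangular tori]{The exact number of real inflection points of linear series on rectangular tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y^2=f(x)$ be an elliptic curve such that $f$ has three real roots. We prove that for $n\ge\mu+2$, the linear series spanned by
\[
1,x,\dots,x^{n-1},\quad y,xy,\dots,x^{\mu-1}y
\]
has exactly $2\mu$ real inflection points outside the $2$-torsion if $n-\mu$ is odd, and exactly $4\mu$ if $n-\mu$ is even. This was conjectured by Cotterill and Garay L\'opez. The proof identifies the inflection points with the zero crossings of the eigenvalues of a family of quadratic forms, and shows that all crossings on one oval have the same direction.

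We also prove their conjectures on the singularities of the inflectionary curves and on the degree of the discriminant in the Legendre family. Their separability conjecture is proved for the real roots, and for all roots when $2n-5$ is a prime greater than $59$.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $e_1,e_2,e_3$ are distinct complex numbers,
\[
f(x)=(x-e_1)(x-e_2)(x-e_3),
\]
and $E$ is the elliptic curve $y^2=f(x)$. When the $e_i$ are real, $E$ is a rectangular torus and $E(\mathbb R)$ has two ovals. In that case we label the roots so that $e_1<e_2<e_3$ and put
\[
J_0=(-\infty,e_1),\quad J_1=(e_1,e_2),\quad J_2=(e_2,e_3),\quad J_3=(e_3,+\infty).
\]
Thus $f>0$ exactly on $J_1\cup J_3$.

For integers $\mu\ge1$ and $n\ge\mu+2$, consider the linear series
\[
V_{\mu,n}=\operatorname{span}\{1,x,\dots,x^{n-1},\,y,xy,\dots,x^{\mu-1}y\}
\]
of degree $2n-2$ on $E$. Outside the set $E[2]$ of $2$-torsion points, its \emph{inflection points} are the zeros of its Wronskian with respect to $x$. Up to a nonzero constant, this Wronskian equals
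\begin{equation}\label{wr}
\det\big((x^iy)^{(n+j)}\big)_{0\le i,j<\mu}=(f^{-n}y)^\mu P_{\mu,n}(x),
\end{equation}
where $P_{\mu,n}$ is a polynomial, called the \emph{inflection polynomial} or \emph{key polynomial}. We write $P_n=P_{1,n}$. The formula $y^{(n)}=f^{-n}yP_n$ defines $P_n$ for every $n\ge1$.

These series arise as limits of complete series when a real hyperelliptic curve degenerates to a union of elliptic curves; see Biswas, Cotterill and Garay L\'opez \cite{BCG}. For $n=\mu+2$ the series is complete and its inflection points are torsion points, so the real ones can be counted by the group law. For $n>\mu+2$ that description is lost. On the basis of computer experiments, Cotterill and Garay L\'opez predicted that the count still depends only on $\mu$ and on a parity.

\medskip
\noindent\textbf{Conjecture.} \cite[Conjecture 3.1]{CG} \textit{Suppose that $f$ has three real roots. Then the number of real zeros of $P_{\mu,n}$ at which $f>0$ is $\mu$ if $n-\mu$ is odd, and $2\mu$ if $n-\mu$ is even.}
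\medskip

To our knowledge, only the following cases were known.

\medskip
\noindent\textbf{Theorem A.} \cite{Ga,CG} \textit{The conjecture is true for $n=\mu+2$, and for $\mu=1$, $n\le5$.}
\medskip

The treatment of $\mu=1$ in \cite{CG} uses solutions by radicals and Puiseux expansions, one value of $n$ at a time. Our main result proves the conjecture for all $\mu$ and $n$, and also locates the zeros.

\begin{theorem}\label{real}
Let $e_1<e_2<e_3$, $\mu\ge1$ and $n\ge\mu+2$.
\begin{itemize}
\item[(1)] $P_{\mu,n}$ has exactly $\mu$ zeros in each of $J_0$ and $J_3$.
\item[(2)] In each of $J_1$ and $J_2$, it has exactly $\mu$ zeros if $n-\mu$ is even, and none if $n-\mu$ is odd.
\item[(3)] All these zeros are simple. Each of them is a real analytic function of $(e_1,e_2,e_3)$ whose three partial derivatives never vanish.
\end{itemize}
In particular, $V_{\mu,n}$ has exactly $2\mu$ or $4\mu$ real inflection points outside $E[2]$, according as $n-\mu$ is odd or even.
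\end{theorem}

Three further conjectures in \cite{CG} concern $P_n$. To state them, take the Legendre family $f=x(x-1)(x-\lambda)$. The \emph{inflectionary curve} $\mathcal C_n$ is the closure of $\{P_n(x,\lambda)=0\}$ in the projective plane with coordinates $[x:\lambda:z]$. Conjecture 4.3 of \cite{CG} asserts that $\mathcal C_n$ is smooth away from
\[
p_1=[0:0:1],\qquad p_2=[0:1:0],\qquad p_3=[1:1:1].
\]
It had been checked by computer for small $n$. The geometry of $\mathcal C_n$, including its expected genus, was studied further in \cite{CG2,CDGHS}. We obtain the following.

\begin{theorem}\label{curve}
For every $n\ge1$, the curve $\mathcal C_n$ is smooth outside $\{p_1,p_2,p_3\}$. For $n\neq3$ it is irreducible, of geometric genus
\[
\frac{(n-1)(n-2)}2-3\Big\lfloor\frac{n-1}2\Big\rfloor .
\]
\end{theorem}

Let $\Delta_n(\lambda)$ be the discriminant of $P_n(x,\lambda)$ with respect to $x$. The first half of \cite[Conjecture 2.2]{CG} predicts its degree, and is confirmed by our next result.

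\begin{theorem}\label{disc}
For every $n\ge1$,
\[
\Delta_n(\lambda)=\big(\lambda(\lambda-1)\big)^{(n-1)(n+2)}R_n(\lambda),
\]
where $R_n$ is a polynomial of degree $(n-2)(n-3)$ with $R_n(0)R_n(1)\ne0$. In particular, $\deg\Delta_n=3n^2-3n+2$.
\end{theorem}

Finally, \cite[Conjecture 2.1]{CG} asserts that all \emph{complex} zeros of $P_n$ are simple when $f$ has three real roots. It was verified there for $n\le9$. Theorem \ref{real} settles it for the real zeros, and we can treat the other zeros for infinitely many $n$.

\begin{theorem}\label{sep}
Suppose that $2n-5$ is a prime greater than $59$. Then for any distinct $e_1,e_2,e_3\in\mathbb C$, the polynomial $P_n$ has at most one multiple zero. If the $e_i$ are real, it has none.
\end{theorem}

\begin{remark}\label{rem}
We do not prove the simplicity of the non-real zeros for other values of $n$. The second half of \cite[Conjecture 2.2]{CG} says that for $f=x(x-1-i\lambda)(x-1+i\lambda)$ the discriminant has degree $4n^2-2n$. We show in Section \ref{sec-disc} that this is equivalent to $\Delta_n(-1)\neq0$. It therefore holds for the $n$ in Theorem \ref{sep}, and we leave it open in general.
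\end{remark}

To prove Theorem \ref{real}, we write \eqref{wr} as the determinant of a quadratic form $B_x$, given by an integral over the two intervals where $f<0$. Such Hankel determinants are classical in Pad\'e approximation \cite{BG}. Here the weight may have opposite signs on the two intervals, so $B_x$ need not be definite. The main point is that \emph{the derivative of $B_x$ is nevertheless definite on the kernel of $B_x$, with a sign depending only on the interval containing $x$}. As in the computation of a spectral flow by crossing forms \cite{RS}, the number of zeros is then determined by the signatures at the two ends.

The form $B_x$ is introduced in Section \ref{sec-form}, and Theorem \ref{real} is proved in Section \ref{sec-real}. Sections \ref{sec-curve} and \ref{sec-disc} contain the proofs of Theorems \ref{curve} and \ref{disc}, which use a Cremona transformation. In Section \ref{sec-sep} we prove Theorem \ref{sep} by reduction modulo the prime $2n-5$.

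\section{From Wronskians to quadratic forms}\label{sec-form}

In this section and the next, $e_1<e_2<e_3$, $n\ge\mu+2$ and $N:=n+\mu$. Put
\[
K_-=(-\infty,e_1],\qquad K_+=[e_2,e_3],\qquad K=K_-\cup K_+ .
\]
The product of principal square roots $y(z)=\prod_i(z-e_i)^{1/2}$ extends holomorphically to $\mathbb C\setminus K$, and it is real on $J_1\cup J_3$. Its boundary values on $K$ are $y(t\pm i0)=\pm iw(t)$, where
\[
w=\sqrt{|f|}\ \text{ on }K_+,\qquad w=-\sqrt{|f|}\ \text{ on }K_- .
\]

Let $\mathcal P$ be the space of real polynomials of degree less than $\mu$, with the inner product for which the monomials are orthonormal. For $x\in J_1\cup J_3$ and $q,r\in\mathcal P$, define
\begin{equation}\label{B}
B_x(q,r):=\operatorname*{Res}_{z=x}\frac{y(z)q(z)r(z)}{(z-x)^N},\qquad D(x):=\det B_x .
\end{equation}
This is a real symmetric form, analytic in $x$ and in the $e_i$.

\begin{lemma}\label{lem-form}
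On $J_1\cup J_3$, the functions $D$ and $P_{\mu,n}$ have the same zeros with the same multiplicities. Moreover,
\begin{align}
B_x(q,r)&=\frac1\pi\int_K\frac{w\,q\,r}{(t-x)^N}\,dt,\label{int}\\
\partial_xB_x(q,r)&=\frac N\pi\int_K\frac1{t-x}\cdot\frac{w\,q\,r}{(t-x)^N}\,dt,\label{intx}\\
\partial_{e_i}B_x(q,r)&=\frac1{2\pi}\int_K\frac1{e_i-t}\cdot\frac{w\,q\,r}{(t-x)^N}\,dt.\label{inte}
\end{align}
\end{lemma}

\begin{proof}
Let $a_k=y^{(k)}(x)/k!$. The change of basis from $z^i$ to $(z-x)^i$ has determinant one. Hence the left side of \eqref{wr} equals
\[
\prod_{j=0}^{\mu-1}(n+j)!\cdot\det(a_{n+j-i}),
\]
while $D(x)=\det(a_{N-1-i-j})$. Replacing $j$ by $\mu-1-j$ shows that the last two determinants agree up to sign. This proves the first assertion.

The function in \eqref{B} is $O(|z|^{\mu-n-1/2})=O(|z|^{-5/2})$ at infinity. So we may deform a small circle about $x$ onto the two sides of $K$, which gives \eqref{int}. Differentiating in $x$ gives \eqref{intx}. For \eqref{inte}, we first differentiate \eqref{B}, using $\partial_{e_i}y=y/(2(e_i-z))$, and then deform the contour. The singularity $|z-e_i|^{-1/2}$ contributes no extra term.
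\end{proof}

\section{Real distinct zeros of $P_{\mu,n}$}\label{sec-real}

We now follow the eigenvalues of $B_x$ as $x$ runs through $J_1$ or $J_3$. The first lemma describes what happens at a zero of $D$.

\begin{lemma}\label{cross}
Let $x_0\in J_1\cup J_3$ and $D(x_0)=0$. Then $\ker B_{x_0}$ has dimension one. If $q$ spans it, then
\[
\partial_xB_{x_0}(q,q)\ne0,\qquad \partial_{e_i}B_{x_0}(q,q)\ne0\quad(i=1,2,3).
\]
The sign of $\partial_xB_{x_0}(q,q)$ is $+1$ on $J_1$ and $(-1)^{N+1}$ on $J_3$.
\end{lemma}

\begin{proof}
Take any nonzero $q\in\ker B_{x_0}$, and consider the measure
\[
d\nu=\frac{w(t)q(t)^2}{(t-x_0)^N}\,dt\quad\text{on }K .
\]
It has a constant sign on each of $K_\pm$, and $\nu(K)=0$ by \eqref{int}. Therefore
\[
\nu=sM(\nu_+-\nu_-),
\]
where $M>0$ and $\nu_\pm$ are absolutely continuous probability measures on $K_\pm$. The sign $s$ is $1$ if $x_0\in J_1$, and $(-1)^N$ if $x_0\in J_3$.

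Suppose that $\varphi$ is integrable, and that all its values in the interior of $K_+$ exceed all its values in the interior of $K_-$. Then $\int\varphi\,d\nu$ has the sign $s$. This hypothesis is satisfied by
\[
\frac1{t-x_0}\ \ (x_0\in J_1),\qquad \frac1{x_0-t}\ \ (x_0\in J_3),\qquad
\frac1{t-e_1},\qquad\frac1{t-e_2},\qquad\frac1{e_3-t}.
\]
Together with \eqref{intx} and \eqref{inte}, this proves the assertions on the derivatives for every nonzero $q$ in the kernel.

If the kernel had dimension at least two, it would contain a nonzero polynomial $q=(t-x_0)r$ with $r\in\mathcal P$. Then \eqref{int} and \eqref{intx} would give
\[
\partial_xB_{x_0}(q,q)=N\,B_{x_0}(q,r)=0,
\]
contrary to what we have just shown.
\end{proof}

Next we find the signature near the ends of the two intervals.

\begin{lemma}\label{ends}
For $x\in J_1\cup J_3$ close enough to $e_1$, $e_2$, $e_3$ or $+\infty$, the form $B_x$ is definite. Its sign is $(-1)^{N+1}$, $+1$, $(-1)^N$ and $(-1)^{N+1}$ respectively.
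\end{lemma}

\begin{proof}
Put
\[
I_\pm(x,q)=\int_{K_\pm}\frac{|w|\,q^2}{|t-x|^N}\,dt .
\]
The four signs in the statement are those of $w(t)(t-x)^{-N}$ on $K_-$, $K_+$, $K_+$ and $K_-$ respectively. So it suffices to show that the corresponding integral $I_\pm$ is eventually larger than the other one, for all $q$ in the unit sphere of $\mathcal P$. By compactness, we may check this along sequences $x_k$ tending to the end in question and $q_k\to q\ne0$.

Let $x_k\to e_i$. The integral over the interval not containing $e_i$ stays bounded. On the other hand, $q$ vanishes at $e_i$ to order at most $\mu-1$, and
\[
\tfrac12+2(\mu-1)-N=\mu-n-\tfrac32<-1 .
\]
By Fatou's lemma, the integral over the interval containing $e_i$ tends to infinity.

Let $x_k\to+\infty$. Then $x_k^NI_+(x_k,q_k)$ stays bounded, whereas Fatou's lemma gives
\[
\liminf_{k\to\infty}x_k^NI_-(x_k,q_k)\ge\int_{K_-}|w|\,q^2\,dt=\infty .\qedhere
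\]
\end{proof}

With these two lemmas we can count the zeros.

\begin{proof}[Proof of Theorem \ref{real}]
Let $x_0\in J_1\cup J_3$ be a zero of $D$. By Lemma \ref{cross}, $0$ is a simple eigenvalue of $B_{x_0}$. This eigenvalue continues analytically in $(x,e_1,e_2,e_3)$. If $q$ is a unit vector in the kernel, its partial derivatives are $\partial_xB_{x_0}(q,q)$ and $\partial_{e_i}B_{x_0}(q,q)$, all of which are nonzero. So $x_0$ is a simple zero of $D$, and (3) follows for $x_0$ from the implicit function theorem.

Let $\iota(x)$ be the number of positive eigenvalues of $B_x$. It is locally constant where $D\ne0$. By Lemma \ref{cross}, it jumps by exactly one at each zero of $D$, and all the jumps on one interval have the same direction. Hence the number of zeros in $J_1$, or in $J_3$, is the absolute value of the total change of $\iota$ there.

By Lemma \ref{ends}, this number is $\mu$ on $J_3$. On $J_1$ it is $\mu$ if $N$ is even and $0$ if $N$ is odd. Since $N\equiv n-\mu\pmod2$, Lemma \ref{lem-form} gives the theorem on $J_1\cup J_3$.

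Finally, $P_{\mu,n}$ is homogeneous in $(x,e_1,e_2,e_3)$ and symmetric in the $e_i$. The substitution $(x,e_1,e_2,e_3)\mapsto(-x,-e_3,-e_2,-e_1)$ thus transfers the results from $J_3$ and $J_1$ to $J_0$ and $J_2$.
\end{proof}

\section{Singularities of the inflectionary curves}\label{sec-curve}

From now on the $e_i$ may be complex. We write $[t^k]F$ for the coefficient of $t^k$ in a series $F$, and we set $c_k=\binom{1/2}k$. Note that
\begin{equation}\label{ck}
c_k\ne0,\qquad c_{n-1}+c_n=\binom{3/2}n=\frac3{2n}c_{n-1}.
\end{equation}
Define a symmetric form of degree $n$ by
\[
g_n(u_1,\dots,u_d):=[t^n]\prod_{i=1}^d(1+u_it)^{1/2}.
\]
Expanding $y(x+t)/y(x)$ in powers of $t$, we find with $\ell_i=x-e_i$ that
\begin{equation}\label{cremona}
P_n=n!\,f^n\,g_n(\ell_1^{-1},\ell_2^{-1},\ell_3^{-1})=n!\,g_n(\ell_2\ell_3,\ell_1\ell_3,\ell_1\ell_2).
\end{equation}
In particular, $P_n$ has degree $2n$ in $x$, its leading coefficient is $n!\binom{3/2}n$, and $P_n(e_i)=n!\,c_nf'(e_i)^n\ne0$.

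\begin{lemma}\label{grad}
Let $n\ge1$. If all first partial derivatives of $g_n$ vanish at $u\in\mathbb C^d\setminus\{0\}$, then $\prod_i(1+u_it)$ is the square of a polynomial in $t$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_s$ be the distinct nonzero numbers among the $u_i$. Put
\[
F=\prod_{i=1}^d(1+u_it)^{1/2},\qquad S=\prod_{j=1}^s(1+v_jt),\qquad G=\frac FS=\sum_kb_kt^k,
\]
where $b_k=0$ for $k<0$. If $u_i=v_j$, then
\[
0=2\,\frac{\partial g_n}{\partial u_i}(u)=[t^{n-1}]\Big(G\cdot\frac S{1+v_jt}\Big).
\]
The polynomials $S/(1+v_jt)$ form a basis of the polynomials of degree less than $s$. Hence $b_{n-1}=\dots=b_{n-s}=0$.

Logarithmic differentiation gives $SG'=RG$ for a polynomial $R$ of degree less than $s$. Comparing coefficients of $t^{k-1}$, we see that $kb_k$ is a linear combination of $b_{k-1},\dots,b_{k-s}$. So $b_k=0$ for all $k\ge n$, and $F=SG$ is a polynomial.
\end{proof}

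Let $\Gamma_n\subset\mathbb P^2$ be the curve $g_n(u_1,u_2,u_3)=0$. By Lemma \ref{grad}, its only possible singular points are
\begin{equation}\label{three}
[1:1:0],\qquad[1:0:1],\qquad[0:1:1].
\end{equation}
They are permuted by the symmetries of $g_n$, so it is enough to examine the first one.

\begin{lemma}\label{local}
For $n\ge2$ there is a polynomial $H$ with $H(0,0)=(-1)^{n-1}/2$ such that
\begin{equation}\label{loc}
g_n(1-\delta,1+\delta,v)=v^{n-1}(c_{n-1}+c_nv)+\delta^2H(\delta^2,v).
\end{equation}
\end{lemma}

\begin{proof}
The left side is even in $\delta$. It is the coefficient of $t^n$ in
\[
\big((1+t)^2-\delta^2t^2\big)^{1/2}(1+vt)^{1/2}
=\Big(1+t-\frac{\delta^2t^2}{2(1+t)}+O(\delta^4)\Big)(1+vt)^{1/2},
\]
and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
We use $\ell_1=x$, $\ell_2=x-\lambda$, $\ell_3=x-z$ as homogeneous coordinates. The vertices of the coordinate triangle are then $p_1,p_2,p_3$. The last expression in \eqref{cremona} is a form of degree $2n$ containing the monomial $x^{2n}$, so it is the equation of $\mathcal C_n$.

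On the line $\ell_1=0$ this form equals $n!\,c_n(\ell_2\ell_3)^n$, and similarly on the other two sides. Thus $\mathcal C_n$ meets the triangle only at its vertices. Outside the triangle,\[
[\ell_1:\ell_2:\ell_3]\longmapsto[\ell_1^{-1}:\ell_2^{-1}:\ell_3^{-1}]
\]
is an isomorphism carrying $\mathcal C_n$ to $\Gamma_n\cap\{u_1u_2u_3\ne0\}$. The latter is smooth, because it contains none of the points \eqref{three}. This proves the first assertion.

Since $c_n\ne0$, no side of the triangle is a component of $\Gamma_n$ either. It therefore suffices to prove the remaining assertions for $\Gamma_n$. The case $n=1$ is clear, so let $n\ge2$.

By \eqref{loc}, a local change of coordinates which is odd in $\delta$ brings $\Gamma_n$ to the form
\begin{equation}\label{An}
\tilde\delta^{\,2}=v^{n-1}
\end{equation}
at each of the points \eqref{three}. If $n$ is even, this germ has a single branch. As any two components of a plane curve intersect, $\Gamma_n$ is then irreducible.

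If $n$ is odd, \eqref{An} has two smooth branches with intersection number $(n-1)/2$. They are interchanged by $\delta\mapsto-\delta$, which is a transposition of two coordinates $u_i$. Suppose that $\Gamma_n$ has $k\ge2$ components. Any two of them meet at one of the points \eqref{three}, so they are interchanged by a transposition and have the same degree $d$. Each of the three points lies on at most two components, hence $k\le3$. Since $n=kd$ is odd, we have $k=3$, and each pair of components meets at exactly one point. B\'ezout's theorem now gives $d^2=(3d-1)/2$. Thus $d=1$ and $n=3$.

The delta invariant of \eqref{An} is $\lfloor(n-1)/2\rfloor$, and the genus formula for plane curves completes the proof.
\end{proof}

\begin{remark}
The exception $n=3$ does occur, because
\[
16\,g_3=(u_1-u_2-u_3)(u_2-u_3-u_1)(u_3-u_1-u_2).
\]
\end{remark}

\section{Application to the discriminant}\label{sec-disc}

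Let $\Delta(e_1,e_2,e_3)$ be the discriminant of $P_n$. By \eqref{cremona}, it is a symmetric polynomial, invariant under translations and homogeneous of degree $2n(2n-1)$. For $\Delta_n(\lambda)=\Delta(0,1,\lambda)$ this gives
\begin{equation}\label{sym}
\Delta_n(\lambda)=\Delta_n(1-\lambda)=\lambda^{2n(2n-1)}\Delta_n(1/\lambda).
\end{equation}
It also shows that the coefficient of $\lambda^{4n^2-2n}$ in $\Delta(0,1+i\lambda,1-i\lambda)$ is $\Delta(0,i,-i)=\pm\Delta_n(-1)$, as claimed in Remark \ref{rem}. In view of \eqref{sym}, we need only study the zeros of $P_n$ as $\lambda\to0$.

\begin{lemma}\label{scales}
Let $n\ge2$, $\lambda\to0^+$ and $\eta=\lambda^{2/(n+1)}$. The $2n$ zeros of $P_n(\cdot,\lambda)$ consist of
\begin{itemize}
\item[(a)] $n-2$ zeros for which $x/\lambda$ has distinct finite limits;
\item[(b)] $n+1$ zeros for which $x/\eta$ has distinct finite nonzero limits;
\item[(c)] one zero tending to $2n/3$.
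\end{itemize}
\end{lemma}

\begin{proof}
We apply Hurwitz's theorem on three scales to
\[
\gamma(x)=g_n\Big(\frac1x,\frac1{x-\lambda},\frac1{x-1}\Big).
\]

(a) Locally uniformly for $X\ne0,1$, we have
\[
\lambda^n\gamma(\lambda X)\longrightarrow g_n\Big(\frac1X,\frac1{X-1}\Big).
\]
The binary form $g_n(u_1,u_2)$ does not vanish at $[1:0]$ or $[0:1]$. It has a zero of order exactly two at $[1:1]$ by \eqref{loc}, and its other zeros are simple by Lemma \ref{grad}. So the limit has $n-2$ simple zeros in $\mathbb C\setminus\{0,1\}$.

(b) Up to a nonzero factor, $\gamma(x)$ equals $g_n(1-\delta,1+\delta,v)$ with
\[
\delta=\frac\lambda{2x-\lambda},\qquad v=\frac{2x(x-\lambda)}{(2x-\lambda)(x-1)}.
\]
Put $x=\eta X$ with $X\neq0$. Since $\lambda/\eta\to0$, we have $\delta^2\sim\eta^{n-1}/(4X^2)$ and $v\sim-\eta X$. By \eqref{loc},
\[
(-\eta)^{1-n}g_n(1-\delta,1+\delta,v)\longrightarrow c_{n-1}X^{n-1}+\frac1{8X^2}
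\]
locally uniformly, and the limit has $n+1$ simple zeros.

(c) For fixed $x\ne0,1$, we get from \eqref{ck}
\[
\gamma(x)\longrightarrow\frac1{(x-1)^{n-1}}\Big(\frac{c_{n-1}}x+\frac{c_n}{x-1}\Big)
=\frac{c_{n-1}}{x(x-1)^n}\Big(\frac{3x}{2n}-1\Big).
\]
The three groups are disjoint for small $\lambda$, and they contain $2n$ zeros in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
For $n=1$ we have $P_1=f'/2$ and $\Delta_1=\lambda^2-\lambda+1$. Let $n\ge2$. Then $\Delta_n$ is a nonzero constant times the product of the differences of the zeros, taken over ordered pairs. By Lemma \ref{scales}, its order at $\lambda=0$ is
\[
\kappa=(n-2)(n-3)+\frac2{n+1}\big((n+1)n+2(n+1)(n-2)\big)=n^2+n-2 .
\]
By \eqref{sym}, its order at $\lambda=1$ is also $\kappa$, and its degree is $2n(2n-1)-\kappa=3n^2-3n+2$. Subtracting $2\kappa$ gives $\deg R_n=(n-2)(n-3)$.
\end{proof}

\section{Non-real zeros of $P_n$}\label{sec-sep}

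It remains to prove Theorem \ref{sep}. Put $m=n+1$, and for a polynomial $T(t)$ define
\[
LT:=2fT'-f'T .
\]
Since
\begin{equation}\label{L}
Lt^j=(2j-3)t^{j+2}+\text{lower order terms},
\end{equation}
the operator $L$ is injective, and every polynomial can be written uniquely as $LT+a+bt$. This is the classical reduction of elliptic differentials modulo exact ones. We shall keep track of its $p$-adic denominators, as is done for a different purpose in \cite{Ke}.

\begin{lemma}\label{exact}
If $x$ is a multiple zero of $P_n$, then $(t-x)^m=LT$ for a polynomial $T$ of degree $n-1$.
\end{lemma}

\begin{proof}
We have $f(x)\ne0$ and $y^{(n)}(x)=y^{(n+1)}(x)=0$. So the Taylor polynomial $T$ of $y$ at $x$ of order $n-1$ satisfies $T-y=O((t-x)^{n+2})$. As $Ly=0$, the polynomial $LT$ is divisible by $(t-x)^m$. It is nonzero and has degree at most $m$, so it only remains to multiply $T$ by a constant.
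\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
The second assertion follows from the first. Indeed, for real $e_i$ the real zeros of $P_n$ are simple by Theorem \ref{real}, and non-real multiple zeros come in conjugate pairs.

Let $p=2n-5$. The first assertion is purely algebraic, so we may replace $\mathbb C$ by the isomorphic field $\mathbb C_p$. We write $|\cdot|$ for the $p$-adic absolute value and $\equiv$ for equality in the residue field. Thus
\[
n\equiv\tfrac52,\qquad m\equiv\tfrac72 .
\]
The assertion is invariant under affine changes of the variable. Label the roots so that $|e_1-e_2|\le|e_1-e_3|=|e_2-e_3|$.

\medskip
\textbf{Step 1.} \emph{If all $|e_i|\le1$ and $P_n$ has a multiple zero $x$ with $|x|>1$, then it has no other multiple zero.}

Write $t^k=LT_k+\alpha_k+\beta_kt$. The numbers $2j-3$ with $0\le j\le m-3$ are units. So by \eqref{L}, $\alpha_k$ and $\beta_k$ are integral for $k<m$. By Lemma \ref{exact}, every multiple zero of $P_n$ is a common zero of
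\begin{align*}
A(X)&=\sum_{k=0}^m\binom mk\alpha_k(-X)^{m-k}=(-X)^m+\dots+\alpha_m,\\
C(X)&=\sum_{k=0}^m\binom mk\beta_k(-X)^{m-k}=m(-X)^{m-1}+\dots+\beta_m .
\end{align*}
All coefficients, except perhaps the constant terms, are integral. Since $A(x)=C(x)=0$ and $|x|>1$, the monic polynomials
\[
\frac{A(xX)}{(-x)^m},\qquad\frac{C(xX)}{m(-x)^{m-1}}
\]
are integral and reduce to $X^m-1$ and $X^{m-1}-1$. Any common zero of them is thus congruent to $1$. As $1$ is a simple zero of $X^m-1$ in the residue field, there is only one such zero.

\medskip
\textbf{Step 2.} \emph{Every multiple zero $x$ satisfies $|x-e_1|>|e_1-e_2|$.}

Normalize $e_1=0$ and $e_2=1$, and suppose that $|x|\le1$. The polynomial
\[
f_0=f/e_3=t(t-1)(t/e_3-1)
\]
is integral, and its reduction has simple zeros at $0$ and $1$. By Lemma \ref{exact}, we have $2f_0T'-f_0'T=(t-x)^m$ for some $T$ of degree $n-1$. The leading coefficient of $T$ is $e_3/p$, which is not integral. Dividing $T$ by a coefficient of maximal absolute value and reducing, we obtain a polynomial $\bar T\ne0$ with
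\[
2\bar f_0\bar T'-\bar f_0'\bar T=0,\qquad\deg\bar T\le n-1 .
\]
At a simple zero of $\bar f_0$, the order $r$ of $\bar T$ must satisfy $2r\equiv1$, so $r\ge(p+1)/2=n-2$. Hence $2(n-2)\le n-1$, which is false.

\medskip
If $|e_1-e_2|=|e_1-e_3|$, then Steps 1 and 2 prove the assertion. Otherwise we may normalize
\[
f=(t-1)(t^2-\varepsilon),\qquad0<|\varepsilon|<1 .
\]
By the same two steps, we may assume that every multiple zero satisfies $|\varepsilon|^{1/2}<|x|\le1$. Put
\[
Q(X)=15X^2-42X+35 .
\]
Its discriminant is $-2^4\cdot21$, and $Q(0)=35$, $Q(1)=8$. So it has two distinct zeros $\xi_\pm\notin\{0,1\}$ in the residue field.

\medskip
\textbf{Step 3.} \emph{Every multiple zero reduces to $\xi_+$ or $\xi_-$, and each of these two classes contains at most one multiple zero.}

The Laurent series $Y=t(1-t)^{1/2}(1-\varepsilon/t^2)^{1/2}$ converges for $|\varepsilon|^{1/2}<|t|<1$. It satisfies $Y^2=-f$ and $LT/Y^3=-2(T/Y)'$. By Lemma \ref{exact}, a multiple zero of $P_n$ is therefore a zero of
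\begin{align*}
\Phi(X)&:=[t^{-1}]\frac{(t-X)^m}{Y^3}\\
&\phantom{:}=\sum_{k\ge0}\binom{-3/2}k(-\varepsilon)^k\,[t^{2k+2}]\big((t-X)^m(1-t)^{-3/2}\big).
\end{align*}
This is a polynomial of degree at most $m$ with integral coefficients. The term with $k=0$ is
\[
(-X)^{m-2}\Big(\binom m2-\frac{3m}2X+\frac{15}8X^2\Big),
\]
so $\Phi$ reduces to $(-X)^{m-2}Q(X)/8$.

For $|\varepsilon|^{1/2}<|X|\le1$, the term with index $k\ge1$ has absolute value at most $|\varepsilon|^k|X|^{m-2k-2}<|X|^{m-2}$. Thus $\Phi(x)=0$ forces $Q(x)\equiv0$. The uniqueness follows because $\xi_\pm$ are simple zeros of the reduction of $\Phi$.

\medskip
\textbf{Step 4.} \emph{Every multiple zero $x$ satisfies $\varepsilon/c_{n-1}\equiv\frac32x^{n+1}$.}

By Step 3, both $x$ and $x-1$ are units. The power series in $s$
\[
\Big(1+\frac s{x-1}\Big)^{1/2}(x+s)\Big(1-\frac\varepsilon{(x+s)^2}\Big)^{1/2}
\]
is a square root of a constant multiple of $f(x+s)$. Since $P_n(x)=0$, its coefficient of $s^n$ vanishes. Expanding in $\varepsilon$ and using \eqref{ck}, we obtain
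\begin{equation}\label{eps}
\frac{c_{n-1}}{(x-1)^n}\Big(\frac{3x}{2n}-1\Big)=\frac\varepsilon2\,(U+\varepsilon U_1),
\end{equation}
where $|U_1|\le1$ and
\[
U=\frac{(-1)^n}{x^{n+1}}\sum_{k=0}^nc_k\Big(\frac x{1-x}\Big)^k .
\]
As $\frac12\equiv n-2$ and $n<p$, we have $c_k\equiv\binom{n-2}k$ for $k\le n$. Hence $U\equiv x^{-n-1}(x-1)^{2-n}$, which is a unit. Moreover, $Q(x)\equiv0$ means that $15(x-1)^2\equiv4(3x-5)$. So \eqref{eps} gives
\[
\frac\varepsilon{c_{n-1}}\equiv\frac{2(3x-5)}{5(x-1)^2}\,x^{n+1}\equiv\frac32\,x^{n+1}.
\]

\medskip
Suppose now that $P_n$ has two multiple zeros. By Steps 3 and 4, the ratio $\zeta=\xi_+/\xi_-$ satisfies $\zeta^{n+1}=1$, and so $\zeta^{p+7}=1$. The Frobenius map permutes $\xi_\pm$, hence $\zeta^p=\zeta^{\pm1}$. It follows that $\zeta^8=1$ or $\zeta^6=1$. Therefore $\theta=\zeta+\zeta^{-1}$ satisfies
\[
\theta(\theta^2-1)(\theta^2-2)(\theta^2-4)=0
\]
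in the residue field. But the coefficients of $Q$ give $\theta=34/25$, and the numerators of the four factors are
\[
2\cdot17,\qquad3^2\cdot59,\qquad-2\cdot47,\qquad-2^6\cdot3\cdot7 .
\]
None of them is divisible by $p>59$. This contradiction proves the theorem.
\end{proof}

\end{document}
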